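\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Random walks in cones of $\Z^{d}$ with non-zero drift:\\
Green functions up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random walks on $\Z^d$, $d\geq 2$, with non-zero drift and possibly unbounded jumps satisfying Cram\'er's condition. They are absorbed when they leave a cone, which may be any convex cone or any cone with a Lipschitz section. The exact asymptotic of the Green functions is obtained with a polynomial error term, uniformly over all ways of going to infinity, including along faces and edges. It follows that the Martin boundary is the closed section of the cone and that all its points are minimal. The asymptotics of the transition, survival and absorption probabilities are also found.
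\end{abstract}

\noindent{\it AMS $2020$ Subject Classification: primary 60G50, 60J50; secondary 31C35, 60F10.}

\section{Introduction}

To condition a random walk to stay forever in a cone, one needs a positive harmonic function for the walk absorbed outside the cone. Such conditioned walks occur as systems of non-colliding particles, in representation theory and in the enumeration of lattice paths. The positive harmonic functions are described by the Martin boundary, and the most precise way to find this boundary is to compute the asymptotic of the Green functions.

For a walk on the whole of $\Z^d$ with non-zero drift, this was done by Ney and Spitzer~\cite{NS}. Their formula is uniform in the direction, and shows that the Martin boundary is the unit sphere. In~\cite{KR}, Kurkova and Raschel treat the walks in the quadrant with jumps to the eight nearest neighbours. They prove that the Green function at $(i,j)$ behaves like an explicit exponential, multiplied by $i^{-1/2}$ if $j/i$ has a limit in $(0,\infty)$ and by $j\,i^{-3/2}$ if $j/i\to0$. They also find the asymptotic of the absorption probabilities. Their analysis takes place on an elliptic curve, which ties it to small jumps and to dimension two.

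The Martin boundary itself has been studied by other means. Ignatiouk-Robert and Loree~\cite{IL} find it for the quadrant and unbounded jumps. In~\cite{I09}, Ignatiouk-Robert reduces the case of the orthant to the uniqueness of the harmonic function of a centered walk. This uniqueness was later obtained by Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW}. In~\cite{Du}, Duraj constructs harmonic functions in general convex cones and conjectures, in dimension two, that the Martin boundary is the closed section of the cone. In~\cite{I20}, Ignatiouk-Robert finds the limit of the Martin kernel of a convex cone in the directions for which the twisted walk has a non-integrable exit time. This covers all directions when the section has a $C^1$ boundary, but it leaves out sharp edges.

Less is known about the Green functions. Paper~\cite{I23} deals with the quadrant and unbounded positive jumps. The closest result to ours is~\cite{I24}, where the exact asymptotic is found in any open cone of $\R^d$, for directions that stay in a compact subset of the \emph{open} section. For a drift on the boundary, Nguyen and Wachtel~\cite{NW} recently proved tail asymptotics and local limit theorems in the quadrant, under a second moment assumption. We know of no exact asymptotic of the Green functions along the faces and edges of a cone, for general walks with drift, even in $(\Z_+)^3$.

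In this paper we extend the theorem of Ney and Spitzer to cones, in all dimensions and all directions. Let $(S(n))_{n\geq0}$ be a random walk on $\Z^d$, $d\geq2$, with jump law $\mu$. Let $K\neq\R^d$ be a cone (that is, $\lambda K=K$ for all $\lambda>0$) with non-empty interior. We put
\[
E=K\cap\Z^d,\qquad \tau=\inf\{n\geq0:S(n)\notin E\},\qquad
G(x,y)=\sum_{n\geq0}\P_x(S(n)=y,\ \tau>n),
\]
and we denote by $\Theta=\{q\in\overline K:|q|=1\}$ the closed section of $K$.

We call \emph{graph cone} a non-empty cone $C$ such that $\overline C\neq\R^d$ and $C+C_0\subset C$ for some non-empty open convex cone $C_0$. A \emph{chart} of $K$ is a pair $(\Gamma,C)$, where $\Gamma$ is an open cone, $C$ is a graph cone and $K\cap\Gamma=C\cap\Gamma$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] {\it The function $\varphi(a)=\sum_z\mu(z)e^{a\cdot z}$ is finite in a neighbourhood of $D=\{a\in\R^d:\varphi(a)\leq1\}$.}
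\item[(H2)] {\it Every point of $\Theta$ belongs to $\Gamma$ for some chart $(\Gamma,C)$.}
\item[(H3)] {\it The absorbed walk is irreducible on $E$. Moreover, for every $R>0$ there is $n_R$ with the following property: for every $y\in E$ one can find $z\in E$ and $j\leq n_R$ such that $\dist(z,\partial K)\geq R$, $|z-y|\leq n_R$ and $\P_z(S(j)=y,\ \tau>j)\geq1/n_R$.}
\item[(M)] $\sum_z z\mu(z)\neq0$.
\end{itemize}
Conditions (H1) and (M) are those of Ney and Spitzer. Condition (H2) asks that the section of $K$ be Lipschitz. It holds for \emph{every convex cone}, and for its complement, with the single chart $(\R^d,K)$. The second half of (H3) follows from the first if $K$ is closed and convex: translate by $y$ a path going from a deep point to $0$. The same argument applies to the open orthant, with $(1,\ldots,1)$ in place of $0$. If $d=2$ the second half is again automatic, since far from the vertex one can repeat a jump pointing towards the boundary.

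Our starting point is the method of Denisov and Wachtel~\cite{DW15,DW19} for centered walks. We take from it the strong approximation by a Brownian motion, the shifts towards the interior of the cone and the iteration over time scales. Cutting the trajectory near its two ends and reversing time is also classical, see~\cite{DW15,DRTW}. The difficulty here is that the drift may be arbitrarily close to an irregular part of the boundary, and that the estimates must be uniform in this drift. We use the fact that the survival probability of a Brownian motion in a cone is symmetric in the starting point and the drift. This follows from a formula of Garbit and Raschel~\cite{GR}, found earlier for Weyl chambers in~\cite{BBO}. It allows us to apply the boundary Harnack principle \emph{in the drift variable}, which is done in Section~\ref{sec_brownian}.

In Section~\ref{sec_factors} we construct the two factors that describe the beginning and the end of a trajectory. In Section~\ref{sec_local} we prove a local limit theorem which is uniform with respect to the drift in the closed cone, see Theorem~\ref{thm_local}. It gives the tail of $\tau$ for every such drift, see Corollary~\ref{cor_tail}.

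Section~\ref{sec_green} contains the main result, Theorem~\ref{thm_green}. Suppose for simplicity that $K$ is convex. For $y\in E\setminus\{0\}$, let $q=y/|y|$ and let $a(q)$ be the point of $D$ that maximizes $a\cdot q$. Let $u$ be the positive harmonic function in $K$, vanishing on $\partial K$, of the centered Brownian motion having the covariance of the walk twisted by $a(q)$, and let $p$ be its degree of homogeneity. Both depend on $q$. We prove that for some $\gamma>0$, \emph{uniformly in $y\in E$},
\[
G(x,y)=\varkappa(q)\,h_q(x)\,\frac{V(y)}{|y|^{p+(d-1)/2}}\,e^{-a(q)\cdot y}\,\big(1+O(|y|^{-\gamma})\big).
\]
Here $\varkappa(q)$ is the constant of Ney and Spitzer, and $h_q$ is a positive harmonic function, continuous in $q\in\Theta$. The factor $V(y)$ is an average of $u$ along the reversed walk, and it is equivalent to $u(y)$ away from $\partial K$. In particular, the formula of~\cite{KR,I24} for interior directions remains true as soon as $\dist(y,\partial K)\to\infty$, however slowly (Corollary~\ref{cor_interior}). We have not tried to optimize $\gamma$.

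In Subsection~\ref{sub_orthant} we make the formula explicit along all faces of the orthant, and in Subsection~\ref{sub_absorption} we deduce the asymptotic of the absorption probabilities. Finally, Theorem~\ref{thm_martin} shows that the Martin boundary is homeomorphic to $\Theta$ and is minimal. Thus the description conjectured in~\cite{Du} for the plane holds in every dimension, with no smoothness assumption on the convex cone.

\section{Brownian approach}\label{sec_brownian}

\subsection{Twisted walks and geometry of the cone}

Let $\mathcal O$ be the interior of $\{\varphi<\infty\}$. For $a\in\mathcal O$, under $\P^a$ the walk $S$ has the jump law $\mu_a(z)=e^{a\cdot z}\mu(z)/\varphi(a)$, with mean $m_a$ and covariance matrix $\Sigma_a$. The reversed walk $\hS$ has the jump law $\mu_a(-\,\cdot)$, and $\htau$ is its exit time from $E$. We put
\[
P_n(x,y)=\P^a_x(S(n)=y,\ \tau>n)=\P^a_y(\hS(n)=x,\ \htau>n).
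\]
Since $K$ contains arbitrarily large balls, (H3) implies that the support of $\mu$ generates $\Z^d$ as a semigroup. So $\Sigma_a$ is invertible, and the group $L$ generated by the differences of points of the support has a finite index $\varpi$ in $\Z^d$. We say that $(n,z)$ is \emph{admissible} if $z-nz_0\in L$, where $z_0$ is any point of the support. For a given $z\in\Z^d$, the admissible $n$ form a residue class modulo $\varpi$.

\medskip
\noindent\textbf{Notation.} Until the end of Section~\ref{sec_local} we fix a chart $(\Gamma,C)$ and a compact set $\mathcal A\subset\mathcal O$ such that $m_a\in\overline C\cap\Gamma$ for all $a\in\mathcal A$. Hypotheses (H1) and (M) are not used there, and $m_a=0$ is allowed if $\Gamma=\R^d$. \emph{All estimates are uniform in $a\in\mathcal A$}, and we often drop the index $a$. The letters $A$, $c$, $\gamma$ denote positive constants which may change from line to line.
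\medskip

Let $C^\circ$ be the interior of $C$. Fix $\mathbf e\in C_0$ such that the closed ball of center $\mathbf e$ and radius $1$ lies in $C_0$. A function $f$ on $\R^d$ is called \emph{increasing} if $f(z+z')\geq f(z)$ for all $z\in\R^d$ and $z'\in C_0$. As $C_0$ is open, $\overline C+C_0\subset C^\circ$. Hence $C^\circ$ is the region above a Lipschitz graph in the direction $\mathbf e$. For $r>0$,
\begin{equation}\label{order}
|z-z'|\leq r\quad\Longrightarrow\quad (z+r\mathbf e)-z'\in C_0\quad\text{and}\quad z'-(z-r\mathbf e)\in C_0.
\end{equation}
Let $\delta$ be the signed distance to $\partial C$, positive in $C^\circ$. It is $1$-Lipschitz and homogeneous of degree one, and
\begin{equation}\label{depth}
z\in\overline C\ \Longrightarrow\ \delta(z+r\mathbf e)\geq\delta(z)+r,
\qquad\qquad \delta(z)\leq r\ \Longrightarrow\ \delta(z-2r\mathbf e)\leq-r.
\end{equation}
For the second implication, take $z'\notin C^\circ$ with $|z-z'|\leq r$ and note that $z'-C_0$ does not meet $\overline C$.

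\subsection{Boundary Harnack principle in the drift variable}

Let $W$ be a centered Brownian motion with covariance $\Sigma$, started at $0$. Under $\P_z$ we put $B(t)=z+tm+W(t)$, and $T$ is the exit time of $B$ from $C^\circ$. Let $g_t$ be the density of $tm+W(t)$, and let $b_t(z,w)$ be the transition density of $B$ killed at time $T$.

Let $u=u_a$ be the function which is positive and harmonic for $W$ in $C^\circ$, continuous on $\R^d$, zero outside $C^\circ$, and such that $u(\mathbf e)=1$. It is obtained from the first Dirichlet eigenfunction of the section of $\Sigma^{-1/2}C^\circ$, and it is homogeneous of some degree $p=p(a)>0$, see~\cite{DW15}. Harnack's inequality gives
\begin{equation}\label{harnack}
|\nabla u|\leq Au/\delta\quad\text{on }C^\circ.
\end{equation}

For $x,y\in\R^d$, let $\psi(x,y)=\psi_a(x,y)$ be the probability that the bridge of $W$ from $x$ to $y$, of duration $1$, stays in $C^\circ$. This is the ratio of the Dirichlet heat kernel of $C^\circ$ to the free one. So $\psi$ is continuous and symmetric, positive on $C^\circ\times C^\circ$ and zero elsewhere. The bridge is $x+r(y-x)+\Sigma^{1/2}\beta(r)$, $0\le r\le1$, with $\beta$ a standard bridge from $0$ to $0$. Hence $\psi$ is increasing in each variable. By~\eqref{order} we also have, for each $\eta>0$ and as $a'\to a$,
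\[
\psi_a(x-\eta\mathbf e,y-\eta\mathbf e)-o(1)\leq\psi_{a'}(x,y)\leq\psi_a(x+\eta\mathbf e,y+\eta\mathbf e)+o(1),
\]
so that $\psi_a(x,y)$ is continuous in $a$. The first identity below is the formula of~\cite{GR} mentioned in the introduction.

\begin{lem}\label{lem_inversion}
For $x\in\R^d$, $y\in C^\circ$ and $t>0$,
\[
\psi(x,y)=\P\big(x+sy+W(s)\in C^\circ\text{ for all }s\geq0\big),\qquad b_t(x,y)=g_t(y-x)\,\psi(x,y/t).
\]
\end{lem}

\begin{proof}
Consider the process whose value at time $ts/(t+s)$ is $\frac{t}{t+s}\big(x+sy/t+W(s)\big)$, $s\geq0$. Its mean and covariance show that it is the bridge from $x$ to $y$ of duration $t$. As $C^\circ$ is a cone, the factor $t/(t+s)$ plays no role in the event of staying in $C^\circ$. The case $t=1$ gives the first identity, and the general case then gives the second.
\end{proof}

We shall use the boundary Harnack principle in the following form, see~\cite[Theorem~7.9]{JK}. Let $U\subset\R^n$ be the region above the graph of a Lipschitz function. There are $A_1\geq1$ and $\alpha\in(0,1]$, depending only on $n$ and on the Lipschitz constant, with the following property. Let $\xi\in U$, and let $f_1,f_2$ be positive and harmonic in $U\cap\{|\cdot-\xi|<A_1r\}$ and vanish continuously on the part of $\partial U$ in this ball. Then
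\begin{equation}\label{bhp}
\left|\frac{f_1(\xi')/f_2(\xi')}{f_1(\xi)/f_2(\xi)}-1\right|\leq A_1\left(\frac{|\xi'-\xi|}{r}\right)^{\alpha},\qquad \xi'\in U,\ |\xi'-\xi|\leq r.
\end{equation}

\begin{prop}\label{prop_v}
For every $x\in\R^d$, the ratio $v(x,y)=v_a(x,y)=\psi_a(x,y)/u_a(y)$, $y\in C^\circ$, extends to a continuous function of $(a,y)\in\mathcal A\times\overline C$. It is positive if $x\in C^\circ$ and zero otherwise. Moreover:
\begin{itemize}
\item[(i)] If $x\in C^\circ$, $y,y'\in\overline C$ and $|x||y-y'|\leq c$, then $v(x,y')=v(x,y)\big(1+O((|x||y-y'|)^{\alpha})\big)$.
\item[(ii)] The functions $u$ and $v(\cdot,y)$ are increasing, and $u_a(z)$ and $p(a)$ are continuous in $a$.
\item[(iii)] For $y\in\overline C$, $z\in\R^d$ and $r>0$,
\begin{equation}\label{growth}
u(z)\leq\big(1+|z-y|/r\big)^{A}\,u(y+r\mathbf e),\qquad v(z,m)\leq A(1+|z|)^A.
\end{equation}
\item[(iv)] For $z\in\R^d$ and $t>0$,
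\[
\E\big[u(z+W(t));\ z+W([0,t])\subset C^\circ\big]=u(z),\qquad \E_z\big[v(B(t),m);\ T>t\big]=v(z,m).
\]
\end{itemize}
\end{prop}

\begin{proof}
To prove (i), we apply $\Sigma^{-1/2}$ and assume that $\Sigma$ is the identity. The Lipschitz constants of the resulting cones are bounded for $a\in\mathcal A$. Let $x,y\in C^\circ$. By symmetry and Lemma~\ref{lem_inversion}, $\psi(x,z)$ is the survival probability of the Brownian motion with drift $x$ started at $z$. Thus $\Delta_z\psi+2x\cdot\nabla_z\psi=0$ in $C^\circ$. It follows that
\[
f_1(z,\theta)=e^{x\cdot(z-y)}\,\psi(x,z)\cos(|x|\theta),\qquad f_2(z,\theta)=u(z)
\]
are harmonic in $U=C^\circ\times\R$. They vanish on $\partial U$ and are positive for $|\theta|<1/|x|$. Inequality~\eqref{bhp} with $\xi=(y,0)$ and $A_1r=1/|x|$ gives (i) for $y,y'\in C^\circ$. So $\log v_a(x,\cdot)$ is uniformly continuous on $C^\circ$, uniformly in $a$. It extends to $\overline C$, and (i) holds there.

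By (i), for $z\in C^\circ$ we have $u_a(z)=\lim_{\lambda\to0}\psi_a(\lambda\mathbf e,z)/\psi_a(\lambda\mathbf e,\mathbf e)$, uniformly in $a$. Assertion (ii) now follows from the corresponding properties of $\psi$ and from $2^{p(a)}=u_a(2\mathbf e)$. In particular $v_a(x,y)$ is continuous in $a$ for $y\in C^\circ$, and equicontinuity in $y$ gives the joint continuity on $\mathcal A\times\overline C$.

By~\eqref{depth} and~\eqref{harnack}, the logarithmic derivative of $s\mapsto u(y+s\mathbf e)$ is at most $A/s$. By~\eqref{order}, $u(z)\leq u(y+(r+|z-y|)\mathbf e)$. This proves the first bound in~\eqref{growth}. Now let $y$ vary in a bounded part of $\overline C$, and take $r=c/(1+|z|)$ with $c$ small. Using (i), then $\psi\leq1$, then the first bound at the point $\mathbf e$, we get
\[
v(z,y)\leq Av(z,y+r\mathbf e)\leq A/u(y+r\mathbf e)\leq A(1+|y-\mathbf e|/r)^A\leq A(1+|z|)^A.
\]

The process $u(z+W(t))$, stopped on leaving $C^\circ$, is a local martingale, and it is a martingale by~\eqref{growth}. If $y\in C^\circ$, Lemma~\ref{lem_inversion} and the Markov property show that $v(\cdot,y)$ is invariant for the killed Brownian motion with drift $y$. The transition density of this process is continuous in $y$ and has Gaussian tails. Letting $y\to m$ and using the last display for domination, we obtain (iv).
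\end{proof}

\subsection{Gaussian approximation}

\noindent\textbf{Notation.} The letter $k$ denotes an integer larger than some constant $k_0$, and
\[
\rho=k^{1/100},\qquad s_k=\lfloor k^{1/3}\rfloor.
\]
A quantity is \emph{negligible}, or $O(k^{-\infty})$, if it is $O(k^{-M})$ for every $M$. An event is negligible if its probability is. For non-negative $F$ and $F'$, we write $F\approx F'$ if $F=(1+O(k^{-\gamma}))F'+O(k^{-\infty})$.
\medskip

We need three classical estimates, valid for $\hS$ as well as for $S$. The first is Bernstein's inequality
\begin{equation}\label{bernstein}
\P\Big(\max_{j\leq n}|S(j)-S(0)-jm|\geq r\Big)\leq A\exp\big(-c\min(r^2/n,r)\big).
\end{equation}
Suppose that $0\leq F(w)\leq A(k+|w-S(0)|)^A$ and $t\leq k^5$. By the Cauchy--Schwarz inequality, a negligible event gives a negligible contribution to $\E[F(S(t))]$, and similarly for Brownian motion. We use this remark together with~\eqref{growth} without further mention.

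The second estimate is~\cite[Theorem~4]{GZ}. For every $\nu\geq2$ and every $n$, one can construct $S$ and $B$ on the same space, with the same starting point, so that $\E[\max_{j\leq n}|S(j)-B(j)|^\nu]\leq A_\nu n$. The constant $A_\nu$ depends only on $d$, $\nu$, and bounds for the $\nu$-th moment of the jumps and for the extreme eigenvalues of $\Sigma$. Take $\nu$ large and bound the oscillation of $B$ between integer times. For every $M$, this gives a coupling such that
\begin{equation}\label{coupling}
\sup_{t\leq k^5}|S(\lfloor t\rfloor)-B(t)|\leq\rho
\end{equation}
with probability $1-O(k^{-M})$. The expectations that we compare do not depend on the coupling, so we may treat the failure of~\eqref{coupling} as a negligible event.

The third is the local limit theorem for moderate deviations~\cite{Ri}: if $(n,z)$ is admissible and $|z-nm|\leq2n^{3/5}$, then
\begin{equation}\label{llt}
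\P_0(S(n)=z)=\varpi\,g_n(z)\big(1+O(n^{-1/5})\big).
\end{equation}
To see that it is uniform in $a$, choose $a'$ with $m_{a'}=z/n$. The left-hand side is $e^{-nI(z/n)}\P_0^{a'}(S(n)=nm_{a'})$, where the rate function satisfies $I(m+\zeta)=\frac12\zeta\cdot\Sigma^{-1}\zeta+O(|\zeta|^3)$. By Fourier inversion, the last probability is $\varpi(2\pi n)^{-d/2}(\det\Sigma_{a'})^{-1/2}(1+O(n^{-1/2}))$, uniformly for $a'$ in compact subsets of $\mathcal O$.

Finally, the explicit form of $g$ shows that
\begin{equation}\label{shift}
g_{s_k}(z')=g_{s_k}(z)\big(1+O(k^{-1/10})\big)\qquad\text{if }|z'-z|\leq2|\mathbf e|\rho\text{ and }|z-s_km|\leq k^{1/5}.
\end{equation}
When $|z-s_km|>k^{1/5}$, both densities are negligible, and so are their integrals over this region.

\section{Construction of the harmonic functions and of the boundary factor}\label{sec_factors}

For $x,y\in E$ and an integer $t\geq0$, define
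\begin{equation}\label{def_HV}
H_{a,t}(x)=\E^a_x\big[v_a(S(t),m_a);\ \tau>t\big],\qquad V_{a,t}(y)=\E^a_y\big[u_a(\hS(t));\ \htau>t\big].
\end{equation}
We write $H_t$ and $V_t$ for short. We show in this section that they change very little when $t$ is doubled.

\subsection{Repulsion from the boundary}

\begin{defn}
A point $z$ is \emph{aligned} if $|z/\ell-m|\leq k^{-2/5}$ for some $\ell\geq k/2$. It is \emph{good} if in addition $\delta(z)\geq k^{1/4}$.
\end{defn}

Let $z$ be aligned. Since $z+tm=(1+t/\ell)z+t(m-z/\ell)$, we have
\begin{equation}\label{radial}
|\delta(z+tm)-(1+t/\ell)\delta(z)|\leq k^{1/10},\qquad |t|\leq k^{1/2}.
\end{equation}
In particular, if $z$ is good then $\delta(z+tm)\geq k^{1/4}/2$ for $|t|\leq k^{1/2}$.

By compactness, $\Gamma$ contains the ball of center $\ell'm$ and radius $c\ell'$ for every $\ell'>0$. So aligned points lie in $\Gamma$. By~\eqref{bernstein}, outside a negligible event, the walk $S$ started at $z$ stays in $\Gamma$ forever, and the walk $\hS$ started at $z$ stays in $\Gamma$ up to time $\ell/2$. \emph{In these ranges of time we may therefore replace the exit from $E$ by the exit from $C$.}

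\begin{lem}\label{lem_smoothing}
If $z$ is good and $0\leq F(w)\leq A(k+|w-z|)^A$, then
\[
\E_{z\pm\rho\mathbf e}\big[F(B(s_k));\ T>s_k\big]\approx\E_z\big[F(B(s_k));\ T>s_k\big].
\]
\end{lem}

\begin{proof}
By~\eqref{radial}, for each of the three starting points the event $T\leq s_k$ forces $\max_{t\leq s_k}|W(t)|\geq k^{1/4}/3$. It is thus negligible. Once the condition $T>s_k$ is removed, the claim follows from~\eqref{shift}.
\end{proof}

\begin{lem}\label{lem_repulsion}
Let $X$ be one of the following two walks:
\begin{itemize}
\item[(a)] $X=S$, started at $x\in E$ with $|x|\leq k^{1/2}$;
\item[(b)] $X=\hS$, started at $y\in E$ with $|y-nm|\leq2n^{3/5}$ for some $n\geq k^3$.
\end{itemize}
Let $\tau_X$ be its exit time from $E$, let $\sigma=\inf\{j\geq k/2:\delta(X(j))\geq k^{1/4}\}$, and put
\[
\Omega=\big\{\sigma\leq k,\ \sigma<\tau_X,\ X(\sigma)\text{ is good},\ |X(\sigma)-X(0)|\leq(|m|+1)k\big\}.
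\]
Then $\{\tau_X>k\}\setminus\Omega$ is negligible.
\end{lem}

\begin{proof}
Let $m'=\pm m$ be the drift of $X$. Outside a negligible event, $|X(j)-X(0)-jm'|\leq k^{11/20}$ for all $j\leq k$. Then $X(j)$ is aligned for $k/2\leq j\leq k$, with $\ell=j$ in case (a) and $\ell=n$ in case (b). It remains to bound the probability that in addition $\min(\sigma,\tau_X)>k$. Put $r=k^{1/4}$. On this event, $X(j)$ belongs for all $j\in[k/2,k]$ to the set $\Lambda$ of aligned points $z$ with $0\leq\delta(z)<r$.

Let $t=\lfloor k^{1/2}\rfloor$ and $z\in\Lambda$. By~\eqref{radial}, $\delta(z+tm')\leq2r$. By~\eqref{depth}, the open ball of center $z+tm'-4r\mathbf e$ and radius $2r$ does not meet $\overline C$. Since $r$ is of order $\sqrt t$, \eqref{llt} shows that the walk started at $z$ is in this ball at time $t$ with probability at least $c$. By the Markov property, the probability of staying in $\Lambda$ during $[k/2,k]$ is at most $(1-c)^{\sqrt k/3}$.
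\end{proof}

In case (b) we write $\widehat\sigma$ and $\widehat\Omega$ instead of $\sigma$ and $\Omega$.

\subsection{The harmonic functions}

\begin{prop}\label{prop_H}
For every $x\in E$, the limit $H_a(x)=\lim_{t\to\infty}H_{a,t}(x)$ exists and is continuous in $a\in\mathcal A$. It satisfies
\[
0<H_a(x)\leq A(1+|x|)^A,\qquad H_a(x)=\E^a_x[H_a(S(1));\ \tau>1].
\]
If $m_a\in C^\circ$, then $H_a(x)=\P^a_x(\tau=\infty)/u_a(m_a)$. Moreover, for fixed $x$,
\begin{equation}\label{H_stopped}
\E_x[v(S(\sigma),m);\ \Omega]=H_a(x)\big(1+O(k^{-\gamma})\big).
\end{equation}
\end{prop}

\begin{proof}
Let $z\in E$ be aligned, with $|z|\leq k^{3/2}$, and let $t\leq k^3$. Suppose that~\eqref{coupling} holds. By~\eqref{order}, if $B-\rho\mathbf e$ stays in $C^\circ$ up to time $t$, then $S$ stays in $C$. If $S$ stays in $C$ up to time $t$, then $B+\rho\mathbf e$ stays in $C^\circ$. Since $v(\cdot,m)$ is increasing, Proposition~\ref{prop_v}~(iv) gives
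\begin{equation}\label{sandwich}
v(z-\rho\mathbf e,m)-O(k^{-\infty})\leq H_t(z)\leq v(z+\rho\mathbf e,m)+O(k^{-\infty}).
\end{equation}
If $z$ is good, Lemma~\ref{lem_smoothing} with $F=v(\cdot,m)$ shows that $v(z\pm\rho\mathbf e,m)\approx v(z,m)$. Hence $H_t(z)\approx v(z,m)$.

Now let $|x|\leq k^{1/2}$ and $k\leq t\leq2k$. By Lemma~\ref{lem_repulsion} and the strong Markov property,
\begin{equation}\label{H_step}
H_t(x)=\E_x[H_{t-\sigma}(S(\sigma));\ \Omega]+O(k^{-\infty})\approx\E_x[v(S(\sigma),m);\ \Omega].
\end{equation}
The last term does not depend on $t$, so $H_t(x)\approx H_k(x)$. We apply this at the scales $k,2k,4k,\ldots$ The relative errors add up to $O(k^{-\gamma})$ and the additive ones to $O(k^{-\infty})$. Therefore
\begin{equation}\label{H_iterated}
H_t(x)\approx H_k(x)\qquad\text{uniformly in }t\geq k\text{ and }|x|\leq k^{1/2}.
\end{equation}
Take $k=\max(k_0,|x|^2)$. With~\eqref{growth}, this gives $\sup_tH_t(x)\leq A(1+|x|)^A$. Then~\eqref{H_iterated} shows that $H_{a,t}(x)$ converges as $t\to\infty$, uniformly in $a$. Each $H_{a,t}(x)$ is continuous in $a$ by Proposition~\ref{prop_v}, hence so is the limit. Harmonicity follows from $H_{t+1}(x)=\E_x[H_t(S(1));\tau>1]$ by dominated convergence.

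By irreducibility, it suffices to prove positivity at one point. Let $z$ be a point of $\Z^d$ nearest to $km+3k^{11/20}\mathbf e$. It is aligned and lies in $E$. If $|W(k)|\leq k^{11/20}$, then $(z-\rho\mathbf e)-(\mathbf e+km+W(k))\in C_0$. So Proposition~\ref{prop_v}~(iv) and~\eqref{sandwich} give
\[
v(\mathbf e,m)\leq v(z-\rho\mathbf e,m)+O(k^{-\infty})\leq H_{k^3}(z)+O(k^{-\infty}).
\]
Since $|z|\leq k^{3/2}$, we may use~\eqref{H_iterated} at the scale $k^3$. For large $k$ we get $H_a(z)\geq v(\mathbf e,m)/2>0$.

For fixed $x$, $H_a(x)$ is now bounded below on $\mathcal A$, so~\eqref{H_stopped} follows from~\eqref{H_step} and~\eqref{H_iterated}. Finally, let $m\in C^\circ$. Since $S(t)/t\to m$ and $W(s)/s\to0$ almost surely, Lemma~\ref{lem_inversion} shows that $\psi(S(t),m)\to1$ almost surely. Hence $u(m)H_t(x)\to\P_x(\tau=\infty)$.
\end{proof}

\subsection{The boundary factor}

We write $F\asymp F'$ if $cF'\leq F\leq AF'$.

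\begin{prop}\label{prop_V}
Let $y\in E$, $|y-nm|\leq n^{3/5}$ and $k_0\leq k\leq t\leq n^{1/3}$. Then:
\begin{itemize}
\item[(i)] $V_k(y)\asymp u(y+\mathbf e)\geq(1+|y-\mathbf e|)^{-A}$.
\item[(ii)] Both $V_t(y)$ and $\E_y[u(\hS(\widehat\sigma));\widehat\Omega]$ are equal to $V_k(y)(1+O(k^{-\gamma}))$.
\item[(iii)] $V_k(y)=u(y)(1+O(\delta(y)^{-\gamma}))$ if $\delta(y)\geq1$.
\end{itemize}
\end{prop}

The function $u$ is harmonic for the Brownian motion \emph{without} drift. It can nevertheless be used for $\hS$, because the drift of $\hS$ is almost radial and is removed by a dilation. This is the content of the next lemma.

\begin{lem}\label{lem_dilation}
Let $k\leq n^{1/3}$, and let $z\in E$ satisfy $|z-nm|\leq3n^{3/5}$ and $\delta(z)\geq k^{1/4}$. Then $V_t(z)=u(z)(1+O(k^{-\gamma}))$ for $0\leq t\leq2k$.
\end{lem}

\begin{proof}
Outside a negligible event, we have $|\hS(\lfloor s\rfloor)-(z-sm+W(s))|\leq\rho$ and $|W(s)|\leq k$ for all $s\leq2k$. For these $s$,
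\[
z-sm+W(s)-(1-s/n)(z+W(s))=s(z/n-m)+sW(s)/n=O(n^{-1/15}).
\]
Hence $Y(s)=\hS(\lfloor s\rfloor)/(1-s/n)$ stays within distance $3\rho$ of $z+W(s)$. Moreover $Y(s)\in C$ if and only if $\hS(\lfloor s\rfloor)\in C$, and $u(\hS(t))=(1-t/n)^pu(Y(t))$. The argument that gave~\eqref{sandwich}, applied to $u$, yields
\[
u(z-3\rho\mathbf e)-O(k^{-\infty})u(z+\mathbf e)\leq(1-t/n)^{-p}\,V_t(z)\leq u(z+3\rho\mathbf e)+O(k^{-\infty})u(z+\mathbf e).
\]
Here the exceptional event is controlled by~\eqref{growth} with $y=z$ and $r=1$. By~\eqref{harnack}, all the values of $u$ in this display are equal to $u(z)(1+O(\rho k^{-1/4}))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_V}]
We first assume only that $|y-nm|\leq2n^{3/5}$. By Lemmas~\ref{lem_repulsion} and~\ref{lem_dilation} and by~\eqref{growth}, for $k\leq t\leq2k$,
\begin{equation}\label{V_step}
\frac{V_t(y)}{u(y+\mathbf e)}=\frac{\E_y[V_{t-\widehat\sigma}(\hS(\widehat\sigma));\ \widehat\Omega]}{u(y+\mathbf e)}+O(k^{-\infty})\approx\frac{\E_y[u(\hS(\widehat\sigma));\ \widehat\Omega]}{u(y+\mathbf e)}.
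\end{equation}
Iterating as for~\eqref{H_iterated}, we obtain
\begin{equation}\label{V_iterated}
\frac{V_t(y)}{u(y+\mathbf e)}\approx\frac{V_k(y)}{u(y+\mathbf e)},\qquad k\leq t\leq n^{1/3}.
\end{equation}
By~\eqref{growth}, $V_{k_0}(y)\leq Au(y+\mathbf e)$. This gives the upper bound in (i).

Suppose that $\delta(y)$ is large, and put $k_1=\lfloor\delta(y)^{1/4}\rfloor$. Since $\delta(y)\leq|y|\leq An$, we have $k_1\leq n^{1/3}$. We use Lemma~\ref{lem_dilation} and~\eqref{V_iterated} at the scale $k_1$, together with $u(y+\mathbf e)\leq Au(y)$. This gives
\begin{equation}\label{V_deep}
V_t(y)=u(y)\big(1+O(\delta(y)^{-\gamma})\big),\qquad0\leq t\leq n^{1/3}.
\end{equation}
This proves (iii), the case of a bounded $\delta(y)\geq1$ being covered by the upper bound in (i).

Now let $|y-nm|\leq n^{3/5}$. Fix $R\geq1$ so that the factor in~\eqref{V_deep} is at least $1/2$ at points where $\delta\geq R$, and take $z$ and $j$ as in (H3). After increasing $k_0$, we have $k\geq n_R$, $|z-nm|\leq2n^{3/5}$, and the ball of center $z$ and radius $R$ lies in $\Gamma$. Thus $\delta(z)\geq R$. Also $P_j(z,y)\geq e^{a\cdot(y-z)}\varphi(a)^{-j}/n_R\geq c$. Therefore, by~\eqref{harnack} and~\eqref{growth},
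\[
V_k(y)\geq P_j(z,y)V_{k-j}(z)\geq cu(z)\geq cu(z+\mathbf e)\geq cu(y+\mathbf e).
\]
The last inequality in (i) is~\eqref{growth} at the point $\mathbf e$. Thanks to (i), the additive errors in~\eqref{V_step} and~\eqref{V_iterated} can be absorbed in the relative ones, which gives (ii).
\end{proof}

\section{Asymptotic of the transition probabilities}\label{sec_local}

\begin{thm}\label{thm_local}
Fix $x\in E$. Then
\[
\P^a_x(S(n)=y,\ \tau>n)=\varpi\,g_n(y)\,\frac{H_a(x)V_{a,k}(y)}{n^{p(a)}}\big(1+O(n^{-\gamma})\big)+O(n^{-\infty}),
\]
uniformly in $a\in\mathcal A$, in $n^{1/5}\leq k\leq n^{1/3}$, and in $y\in E$ such that $|y-nm_a|\leq n^{3/5}$ and $(n,y-x)$ is admissible.
\end{thm}

Section~\ref{sec_factors} takes care of the two ends of the trajectory. Its middle part is described by the following lemma, which we prove after the theorem.

\begin{lem}\label{lem_middle}
Let $z,w\in\Z^d$ be good, let $k\leq t\leq k^5$ and let $(t,w-z)$ be admissible. Then $P_t(z,w)\approx\varpi\,b_t(z,w)$.
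\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
Let $S$ start at $x$ and let $\hS$ be an independent reversed walk started at $y$. We apply Lemma~\ref{lem_repulsion} and the strong Markov property to $S$, then reverse time and apply them to $\hS$. This gives
\[
P_n(x,y)=\E\big[P_{n-\sigma-\widehat\sigma}\big(S(\sigma),\hS(\widehat\sigma)\big);\ \Omega\cap\widehat\Omega\big]+O(k^{-\infty}).
\]
On $\Omega\cap\widehat\Omega$, put $z=S(\sigma)$, $w=\hS(\widehat\sigma)$ and $t=n-\sigma-\widehat\sigma$. The points $z$ and $w$ are good and $(t,w-z)$ is admissible. By Lemmas~\ref{lem_middle} and~\ref{lem_inversion},
\[
P_t(z,w)\approx\varpi\,g_t(w-z)\,\psi(z,w/t)=\varpi\,g_t(w-z)\,v(z,w/t)\,u(w)\,t^{-p}.
\]
The quantities $|z|$, $|w-y|$ and $n-t$ are $O(n^{1/3})$. Hence $t^{-p}=n^{-p}(1+O(n^{-2/3}))$ and $g_t(w-z)=g_n(y)(1+O(n^{-1/15}))$. Moreover $|z|\,|w/t-m|=O(n^{1/3-2/5})$, so Proposition~\ref{prop_v}~(i) gives $v(z,w/t)=v(z,m)(1+O(n^{-\alpha/15}))$. The variables $z$ and $w$ are now separated, and
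\[
P_n(x,y)\approx\varpi\,g_n(y)\,n^{-p}\ \E_x[v(S(\sigma),m);\ \Omega]\ \E_y[u(\hS(\widehat\sigma));\ \widehat\Omega].
\]
We conclude by~\eqref{H_stopped} and Proposition~\ref{prop_V}~(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_middle}]
Write $s=s_k$. Let $z'\in\Z^d$ with $(s,w-z')$ admissible, and let $z''\in\R^d$ with $|z''-z'|\leq2|\mathbf e|\rho$. We claim that, uniformly in $z'$ and $z''$,
\begin{equation}\label{last_steps}
P_s(z',w)\approx\P_{z'}(S(s)=w)\approx\varpi\,g_s(w-z'')\approx\varpi\,b_s(z'',w).
\end{equation}
By time reversal, the first two terms differ by at most $\P_w(\htau\leq s)$. As $w$ is good, this is negligible by~\eqref{radial} and~\eqref{bernstein}. The second relation follows from~\eqref{llt} and~\eqref{shift} if $|w-z'-sm|\leq k^{1/5}$, and otherwise both of its sides are negligible. In the third relation we may likewise assume that $|w-z''-sm|\leq k^{1/5}$. Then $\delta\geq k^{1/4}/3$ on the segment $[z'',w]$, by~\eqref{radial}. The bridge of duration $s$ from $z''$ to $w$ thus leaves $C^\circ$ with negligible probability. This proves~\eqref{last_steps}.

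By the Markov property,
\[
P_t(z,w)=\E_z[P_s(S(t-s),w);\ \tau>t-s],\qquad b_t(z,w)=\E_z[b_s(B(t-s),w);\ T>t-s].
\]
We use the coupling~\eqref{coupling} and compare the survival events as in the proof of~\eqref{sandwich}. The integrands are bounded, and we compare them by~\eqref{last_steps} with $z'=S(t-s)$ and $z''=B(t-s)\pm\rho\mathbf e$. We get
\[
(1-Ak^{-\gamma})\,\varpi\,b_t(z-\rho\mathbf e,w)-O(k^{-\infty})\leq P_t(z,w)\leq(1+Ak^{-\gamma})\,\varpi\,b_t(z+\rho\mathbf e,w)+O(k^{-\infty}).
\]
Finally, Lemma~\ref{lem_smoothing} with $F=b_{t-s}(\cdot,w)$ gives $b_t(z\pm\rho\mathbf e,w)\approx b_t(z,w)$.
\end{proof}

Summing Theorem~\ref{thm_local} over $y$ gives a single formula for the tail of $\tau$. It is valid whether the drift is zero, on the boundary of the cone or inside it.

\begin{cor}\label{cor_tail}
For fixed $x\in E$, uniformly in $a\in\mathcal A$,
\[
\P^a_x(\tau>n)=H_a(x)\,\E\big[u_a\big(m_a+n^{-1/2}W(1)\big)\big]\big(1+O(n^{-\gamma})\big).
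\]
\end{cor}

\begin{proof}
The expectation equals $n^{-p}J$, where $J=\int g_nu$. Put $u^*=u(nm+\sqrt n\,\mathbf e)$. Since $u$ is increasing, $J\geq cu^*$, and $u^*\geq n^{-A}$ by~\eqref{growth}. So we may discard errors $O(n^{-\infty})$, and with them the points such that $|y-nm|>n^{3/5}$. It remains to compare $J$ with the sum of $\varpi g_n(y)V_k(y)$ over the other points $y\in E$ of a coset of $L$.

By~\eqref{order} and~\eqref{depth}, the layer $\{|\delta|\leq2n^{1/4}\}$ meets each line parallel to $\mathbf e$ in a set of length $O(n^{1/4})$. By~\eqref{growth} and Proposition~\ref{prop_V}~(i), $u(y)$ and $V_k(y)$ are at most $A(1+|y-nm|/\sqrt n)^Au^*$. So the region $\delta\leq\frac32n^{1/4}$ contributes $O(n^{-1/4}u^*)$ to both the sum and the integral. Where $\delta\geq n^{1/4}$, we have $V_k=u\,(1+O(n^{-\gamma}))$ by Proposition~\ref{prop_V}~(iii). There, $g_nu$ varies by a factor $1+O(n^{-1/4})$ on a fundamental cell of $L$, and such a cell has volume $\varpi$.
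\end{proof}

\section{Asymptotic of the Green functions}\label{sec_green}

\subsection{The uniform formula}

We now use (H1) and (M). The set $D$ is compact and strictly convex, and $a\mapsto m_a/|m_a|$ is a homeomorphism from $\partial D=\{\varphi=1\}$ onto the unit sphere, see~\cite{He,NS}. Its inverse is the map $q\mapsto a(q)$ of the introduction.

\medskip
\noindent\textbf{Notation.} Let $(\Gamma,C)$ be a chart. For $q\in\Theta\cap\Gamma$ and $a=a(q)$, we put
\[
\varkappa(q)=\frac{(|m_a|/2\pi)^{(d-1)/2}}{\big(\det\Sigma_a\ \,m_a\cdot\Sigma_a^{-1}m_a\big)^{1/2}},\qquad h_q(x)=|m_a|^{p(a)}e^{a\cdot x}H_a(x).
\]
By Proposition~\ref{prop_H}, $h_q$ is positive, harmonic for the original absorbed walk, and continuous in $q$. If $q$ is interior to $K$, then
\begin{equation}\label{h_interior}
h_q(x)=e^{a\cdot x}\,\P^a_x(\tau=\infty)/u_a(q).
\end{equation}
For $y\in E\cap\Gamma$, $y\neq0$, we define $V(y)=V_{a,k}(y)$ by~\eqref{def_HV}, with $a=a(y/|y|)$ and $k=\lfloor|y|^{1/4}\rfloor$.

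\begin{thm}\label{thm_green}
Assume \textup{(H1)--(H3)} and \textup{(M)}. Let $(\Gamma,C)$ be a chart and let $\Theta_0$ be a compact subset of $\Theta\cap\Gamma$; if $K$ is convex, one can take $C=K$ and $\Theta_0=\Theta$. There is $\gamma>0$ such that for every $x\in E$, as $|y|\to\infty$ and uniformly in $y\in E$ with $q=y/|y|\in\Theta_0$,
\begin{equation}\label{main}
G(x,y)=\varkappa(q)\,h_q(x)\,\frac{V(y)}{|y|^{p(a)+(d-1)/2}}\,e^{-a\cdot y}\,\big(1+O(|y|^{-\gamma})\big),\qquad a=a(q).
\end{equation}
Moreover $V(y)\asymp u_a(y+\mathbf e)$, and
\begin{align}
V(y)&=u_a(y)\big(1+O(\delta(y)^{-\gamma})\big)&&\text{if }\delta(y)\geq1,\label{V_far}\\
V(y)&=V_{a,j}(y)\big(1+O(j^{-\gamma})\big)&&\text{if }k_0\leq j\leq|y|^{1/4}.\label{V_local}
\end{align}
\end{thm}

By (H2), finitely many such sets $\Theta_0$ cover $\Theta$, so the theorem describes $G(x,y)$ for all large $y\in E$. By~\eqref{V_local}, a bounded number of steps of the reversed walk suffices to compute $V(y)$ to a given relative precision.

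\begin{proof}
We apply the previous sections with $\mathcal A=a(\Theta_0)$. Put $N=|y|/|m|$, so that $y=Nm$, and $k=\lfloor|y|^{1/4}\rfloor$. The properties of $V$ are those of Proposition~\ref{prop_V} with $n=\lfloor N\rfloor$. For later use we prove slightly more than~\eqref{main}: uniformly in $y'\in E$ with $|y'-y|\leq k$,
\begin{equation}\label{main_shifted}
e^{a\cdot(y'-x)}G(x,y')=\varkappa(q)\,H_a(x)\,V_{a,k}(y')\,N^{-p}\,|y|^{-(d-1)/2}\big(1+O(|y|^{-\gamma})\big).
\end{equation}
Since $\varphi(a)=1$, the left-hand side is $\sum_nP_n(x,y')$. By Proposition~\ref{prop_V}~(i), the main term on the right is at least $cN^{-A}$. So errors $O(N^{-\infty})$ do not matter.

Let $\mathcal I$ be the set of integers $n$ such that $|n-N||m|\leq N^{3/5}/2$. If $n\notin\mathcal I$, then $|y'-x-nm|\geq c|n-N|$. By~\eqref{bernstein}, these $n$ contribute $O(N^{-\infty})$ in total. If $n\in\mathcal I$ and $(n,y'-x)$ is admissible, Theorem~\ref{thm_local} applies; if it is not admissible, $P_n(x,y')=0$. For $n\in\mathcal I$ we have $n^{-p}=N^{-p}(1+O(N^{-2/5}))$ and
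\[
g_n(y')=\frac{1+O(N^{-3/20})}{(2\pi N)^{d/2}(\det\Sigma)^{1/2}}\exp\Big(-\frac{(n-N)^2}{2N}\,m\cdot\Sigma^{-1}m\Big).
\]
The admissible $n$ form a residue class modulo $\varpi$. The sum of the exponentials over these $n\in\mathcal I$ is a Riemann sum, equal to $\varpi^{-1}(2\pi N)^{1/2}(m\cdot\Sigma^{-1}m)^{-1/2}(1+O(N^{-1/2}))$. This gives~\eqref{main_shifted}, and~\eqref{main} is the case $y'=y$.
\end{proof}

\begin{cor}\label{cor_interior}
For every $x\in E$, as $\dist(y,\partial K)\to\infty$ with $y\in E$, and with $q=y/|y|$,
\[
G(x,y)=\varkappa(q)\,|y|^{-(d-1)/2}\,e^{a(q)\cdot(x-y)}\,\P^{a(q)}_x(\tau=\infty)\,\big(1+O(\dist(y,\partial K)^{-\gamma})\big).
\]
\end{cor}

\begin{proof}
Let $q\in\Theta_0$. The cone $\Gamma$ contains the ball of center $y$ and radius $c|y|$, and $|y|\geq\dist(y,\partial K)$. Hence $\delta(y)\geq c\dist(y,\partial K)$. It remains to insert~\eqref{h_interior}, \eqref{V_far} and $u_a(y)=|y|^{p(a)}u_a(q)$ in~\eqref{main}.
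\end{proof}

\subsection{Case of the faces of the orthant}\label{sub_orthant}

Let $K=(0,\infty)^d$ and $1\leq l\leq d-1$. Denote by $z^\flat$ the vector of the last $l$ coordinates of $z$. Let $q_0\in\Theta$ have $q_0^\flat=0$ and all its other coordinates positive, and put $a_0=a(q_0)$. We use the chart
\[
\Gamma=(0,\infty)^{d-l}\times\R^l,\qquad C=\R^{d-l}\times(0,\infty)^l.
\]
Letting $r\to\infty$ in~\eqref{bhp} shows that $u_a$ is unique. So $u_a(z)$ depends only on $z^\flat$: it is the harmonic function of $W^\flat$ in $(0,\infty)^l$. If $l=1$, then $p(a)=1$. If $l=2$, then $p(a)=\pi/\arccos(-r_a)$, where $r_a$ is the correlation coefficient of the last two coordinates under $\mu_a$. Under $\P^{a_0}$ the walk $\hS^\flat$ is centered, and we denote by $\theta$ its exit time from $(0,\infty)^l$.

\begin{cor}\label{cor_orthant}
Let $|y|\to\infty$ with $y\in E$ and $q=y/|y|\to q_0$.
\begin{itemize}
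\item[(i)] If $y^\flat$ is fixed, then the limit $V^\flat(y^\flat)=\lim_{j\to\infty}\E^{a_0}_y[u_{a_0}(\hS(j));\theta>j]$ exists in $(0,\infty)$, and
\[
G(x,y)\sim\varkappa(q_0)\,h_{q_0}(x)\,V^\flat(y^\flat)\,|y|^{-p(a(q))-(d-1)/2}\,e^{-a(q)\cdot y}.
\]
\item[(ii)] If $l=1$, then whatever the behaviour of $y_d=o(|y|)$,
\[
G(x,y)\sim\frac{2\varkappa(q_0)|m_{a_0}|}{(\Sigma_{a_0})_{dd}}\ e^{a_0\cdot x}\big(x_d-\E^{a_0}_x[S_d(\tau)]\big)\ \frac{y_d-\E^{a_0}_y[\hS_d(\theta)]}{|y|^{(d+1)/2}}\ e^{-a(q)\cdot y}.
\]
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $F_j$ be the expectation in the statement. It depends only on $y^\flat$. For fixed $j$, $V_{a(q),j}(y)\to F_j$ by dominated convergence, because the first $d-l$ coordinates of $y$ tend to infinity. By~\eqref{V_local}, both $\liminf V(y)$ and $\limsup V(y)$ are equal to $F_j(1+O(j^{-\gamma}))$ for all $j\geq k_0$. They lie in $(0,\infty)$, since $V(y)\asymp u_{a(q)}(y+\mathbf e)$. So $V(y)$ and $F_j$ converge to the same positive limit, and~\eqref{main} applies.

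(ii) The product $h_qV$ does not depend on the normalization of $u_a$, so we may take $u_a(z)=z_d$ on $C$. By optional stopping and monotone convergence, $V^\flat(y_d)=y_d-\E_y^{a_0}[\hS_d(\theta)]$. Passing to the limit in~\eqref{V_far} gives $V^\flat(y_d)\sim y_d$ as $y_d\to\infty$. Thus $V(y)\sim V^\flat(y_d)$ both when $y_d$ is fixed and when $y_d\to\infty$. By taking subsequences, this holds in all cases.

In the half-space, $\psi_a(z,w)=1-\exp(-2z_dw_d/(\Sigma_a)_{dd})$. Hence $v_{a_0}(z,m_{a_0})=2z_d/(\Sigma_{a_0})_{dd}$ on $C$. Under $\P^{a_0}$, $\tau$ is finite almost surely, and
\[
\E_x[S_d(t);\ \tau>t]=x_d-\E_x[S_d(\tau);\ \tau\leq t].
\]
The positive part of $S_d(\tau)$ has expectation at most $\sum_j\E_x[|S_d(j)|;\,S(j)\notin\Gamma]$, which is finite by~\eqref{bernstein}. Letting $t\to\infty$ gives the expression of $h_{q_0}$ in the statement.
\end{proof}

The function $V^\flat$ is the harmonic function of~\cite{DW15,DW19} for the centered walk $\hS^\flat$, and the function of $x$ in (ii) is the one of~\cite{IL,I09}. For small jumps, $\hS_d(\theta)=0$. If moreover $d=2$ and $y=(i,j)$, then (ii) reduces to the behaviour $j\,i^{-3/2}$ found in~\cite{KR}.

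\subsection{Absorption probabilities}\label{sub_absorption}

\begin{cor}\label{cor_absorption}
Fix $x\in E$ and a point $z$ of the support of $\mu$. In the setting of Theorem~\ref{thm_green}, suppose that $w=y+z\notin E$, and put $k=\lfloor|y|^{1/4}\rfloor$. Then
\[
\P_x(\tau<\infty,\ S(\tau)=w)=\frac{\varkappa(q)\,h_q(x)\,e^{-a\cdot w}}{|y|^{p(a)+(d-1)/2}}\ \Big(\sum_{y'\in E}\mu_a(w-y')\,V_{a,k}(y')\Big)\big(1+O(|y|^{-\gamma})\big).
\]
\end{cor}

\begin{proof}
Decomposing according to the last position in $E$, we write the left-hand side as
\[
e^{a\cdot(x-w)}\sum_{y'\in E}\big[e^{a\cdot(y'-x)}G(x,y')\big]\,\mu_a(w-y').
\]
For $|y'-y|\leq k$ we use~\eqref{main_shifted}. The bracket is a Green function of the twisted walk, so it is at most $\sum_n\P^a_0(S(n)=0)=\sum_n\P_0(S(n)=0)<\infty$. Also $V_{a,k}(y')\leq A(k+|y'|)^A$, and $\mu_a$ has exponential tails. So the terms with $|y'-y|>k$ contribute $O(|y|^{-\infty})$ to both sums. This is harmless, because the term $y'=y$ is at least $c|y|^{-A}$.
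\end{proof}

\subsection{Martin boundary}

\begin{thm}\label{thm_martin}
Assume \textup{(H1)--(H3)} and \textup{(M)}, and fix $x_0\in E$. For $q\in\Theta$, the function $h_q/h_q(x_0)$ does not depend on the chart. A sequence $(y_n)$ of $E$ with $|y_n|\to\infty$ converges in the Martin compactification if and only if $y_n/|y_n|$ has a limit $q$, and then
\[
\lim_{n\to\infty}\frac{G(x,y_n)}{G(x_0,y_n)}=\frac{h_q(x)}{h_q(x_0)},\qquad x\in E.
\]
The map $q\mapsto h_q/h_q(x_0)$ is a homeomorphism from $\Theta$ onto the Martin boundary, and every $h_q$ is a minimal harmonic function.
\end{thm}

\begin{proof}
By (H2) and~\eqref{depth}, the directions interior to $K$ are dense in $\Theta$. For these directions, \eqref{h_interior} shows that $h_q/h_q(x_0)$ does not depend on the chart. By continuity the same is true for all $q$. The density also shows that every $q\in\Theta$ is the limit of $y_n/|y_n|$ for some sequence of $E$ going to infinity. The convergence of the Martin kernel follows from Theorem~\ref{thm_green}. Since $\Theta$ is compact, $q\mapsto h_q/h_q(x_0)$ is therefore a continuous map from $\Theta$ onto the Martin boundary.

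Let $a=a(q)$, and consider Doob's $h_q$-transform of the absorbed walk, started at $x_0$. For $\eta>0$, the probability that it is at distance more than $\eta n$ from $nm_a$ at time $n$ equals
\[
H_a(x_0)^{-1}\,\E^a_{x_0}\big[H_a(S(n));\ \tau>n,\ |S(n)-nm_a|>\eta n\big].
\]
As $H_a$ grows at most polynomially, this is exponentially small by~\eqref{bernstein}. By the Borel--Cantelli lemma, the transformed process goes to infinity in the direction $q$, almost surely. So $h_q/h_q(x_0)$ determines $q$. The map is thus injective, hence a homeomorphism, and a sequence with two limiting directions does not converge in the Martin compactification.

Finally, the transform by any positive harmonic function converges almost surely to a \emph{minimal} point of the Martin boundary, see~\cite{Dy} or~\cite[Section~24]{Wo}. We have just seen that the $h_q$-transform converges to the point $h_q/h_q(x_0)$. This point is therefore minimal.
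\end{proof}

\end{document}
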